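\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On the Lipschitz dimension of Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a 2019 paper, G.~C.~David used Pansu's differentiation theorem and Gromov--Hausdorff convergence to show that non-abelian Carnot groups have infinite Lipschitz dimension. We give a short, self-contained proof that uses no derivative, measure or limiting map. Its ingredients are one commutator relation, the expansion of a square and the pigeonhole principle. As corollaries, we recover David's results on sets of positive measure and on quasi-isometric embeddings.
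\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In \cite{David}, David developed the basic theory of the Lipschitz dimension of Cheeger and Kleiner \cite{CK}, and found that it is infinite for every non-abelian Carnot group. This note gives an elementary proof of that theorem. We first recall the definitions and the known argument, and then describe ours.

\subsection{Lipschitz light maps and Lipschitz dimension}

A finite sequence in a metric space is an \textit{$r$-path} if consecutive terms are at distance at most $r$. The \textit{$r$-components} of a set are the classes of its points that can be joined by $r$-paths within the set.

\begin{definition}[\cite{CK}; \cite{David}, Definitions 1.2 and 1.3]\label{def:LL}
A $C$-Lipschitz map $f\colon X\to Y$ is \textit{Lipschitz light with constant $C$} if, whenever $r>0$ and $W\subseteq Y$ has $\diam(W)\leq r$, no $r$-component of $f^{-1}(W)$ has diameter greater than $Cr$. The \textit{Lipschitz dimension} $\dim_L(X)$ is the least $n$ for which there is a Lipschitz light map $X\to\RR^n$, and is $\infty$ if there is no such $n$.
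\end{definition}

We may always take $C\geq 1$. Choosing $W=f(P)$ shows that the condition on components is equivalent to the following one:
\begin{equation}\label{eq:light}
\text{every $r$-path $P$ with } \diam f(P)\leq r \text{ has } \diam(P)\leq Cr.
\end{equation}

\subsection{The result of David concerning Carnot groups}

\begin{theorem}[\cite{David}, Theorem 5.8]\label{thm:David}
Every non-abelian Carnot group has infinite Lipschitz dimension.
\end{theorem}

The paper \cite{David} contains several independent results, and this is the one that we treat as its main theorem. It gives that paper's non-embedding corollary and most of its counterexamples. For instance, it shows that Lipschitz dimension is not controlled by Nagata or Assouad dimension, is not a snowflake invariant, and obeys no Hurewicz theorem. The results of \cite{David} on weak tangents, analytic dimension and other examples are neither used nor reproved here.

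David's proof follows the blow-up argument of Semmes \cite{Semmes}. By Pansu's theorem \cite{Pansu}, a Lipschitz map from the group to $\RR^n$ has a tangent that is a homomorphism, and this tangent is constant on the commutator subgroup. Tangents of Lipschitz light maps are Lipschitz light \cite[Corollary 4.16]{David}, which gives a contradiction. The deduction is brief, but the difficulty lies inside Pansu's theorem.

\subsection{Aims and results of this note}

After fixing notation in Section \ref{sec:notation}, we prove Theorem \ref{thm:David} in Section \ref{sec:main}, allowing any Hilbert space as the target (Theorem \ref{thm:main}). Only the definition of a Carnot group and the homogeneity of its metric are needed.

The idea is as follows. Fix one horizontal direction, and choose a segment in that direction that the map stretches almost maximally. Nearby segments in the same direction are then also stretched almost maximally, so most of their short steps are sent to nearly the same vector. Two such steps, joined by two much shorter edges, fail to close up by a central element. The map must therefore nearly collapse that central step. A count produces many collapsed central steps in a row, which violates \eqref{eq:light}.

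In Section \ref{sec:subsets}, we run the same argument over finitely many scales to show that subsets of finite Lipschitz dimension are porous (Theorem \ref{thm:porous}). This recovers \cite[Corollaries 5.9 and 5.10]{David} without weak tangents.

\subsection{Remarks on related arguments}

There are several proofs of the bi-Lipschitz non-embedding theorem that avoid Pansu's theorem. For the Heisenberg group, Austin, Naor and Tessera \cite{ANT} pass to cocycles and use ergodic averages, Lafforgue and Naor \cite{LN} use Littlewood--Paley--Stein theory, and David and Eriksson-Bique \cite{DEB} use Alberti representations. Ryoo \cite{Ryoo} extends the method of \cite{LN} to nilpotent groups. Li \cite{Li} proves a coarse differentiation theorem on all Carnot groups, which also implies Theorem \ref{thm:David}. Non-embeddability alone does not imply it, since there are spaces of Lipschitz dimension $1$ that do not embed in Hilbert space (see \cite[Section 1.2]{David}).

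The closest arguments to ours are those of \cite{ANT} and \cite{Li}, which also combine convexity of the target with the sublinear growth of central elements. Applying convexity to an almost maximally stretched segment, and finding a good scale by pigeonholing, are familiar devices; see \cite{BJLPS, LP}. That collapsing central directions is the obstruction to lightness is the observation of \cite{David}. What we add is the finite count in Lemma \ref{lem:count}. Because one entry of the commutator is very short, it needs control of the map in a single direction only, and no approximating homomorphism or cocycle has to be built.

\section{Notation and Definitions}\label{sec:notation}

Throughout, $H$ is a real Hilbert space with norm $|\cdot|$, and $\G$ is a non-abelian Carnot group with identity $e$. Thus $\G$ is a connected, simply connected Lie group whose Lie algebra splits as $V_1\oplus\dots\oplus V_s$, where
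$$ s\geq 2,\qquad [V_1,V_i]=V_{i+1} \text{ for } i<s,\qquad V_s\neq\{0\},\qquad [V_1,V_s]=\{0\}.$$
As $V_1$ generates the Lie algebra, $V_s$ is central. For $\lambda>0$, the dilation $\delta_\lambda$ is the automorphism of $\G$ with $\delta_\lambda(\exp Y)=\exp(\lambda^iY)$ for $Y\in V_i$. See \cite{LD} for background.

The Carnot--Carath\'eodory metric $d$ is left-invariant, and $\delta_\lambda$ multiplies it by $\lambda$. These are the only properties of $d$ used in Section \ref{sec:main}. Writing $\|g\|=d(e,g)$, we get $d(g,gh)=\|h\|=\|h^{-1}\|$ and
\begin{equation}\label{eq:scaling}
\|\exp(tY)\|=|t|^{1/i}\,\|\exp Y\| \quad\text{for } Y\in V_i,\ t\in\RR.
\end{equation}
Open and closed balls are written $B(p,R)$ and $\overline{B}(p,R)$.

\section{Lipschitz dimension of Carnot groups}\label{sec:main}

\subsection{A thin commutator}\label{subsec:commutator}

Let $N$ be a positive integer. Since $[V_1,V_{s-1}]=V_s\neq\{0\}$, there are $X\in V_1$ and $Y\in V_{s-1}$ with $[Y,X]\neq 0$ and $\|\exp X\|=1$. For $\tau>0$, set
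$$ a=\exp X,\qquad b=\exp(\tau Y),\qquad z=\exp(\tau[Y,X]).$$
The element $z$ is central, and $bab^{-1}=\exp(\Ad_bX)=\exp(X+\tau[Y,X])=az$. By induction and \eqref{eq:scaling}, for positive integers $k$ and all integers $j$,
\begin{equation}\label{eq:relations}
ba^k=a^kz^kb,\qquad a^k=\delta_k(a),\qquad \|z^j\|=|j|^{1/s}\|z\|.
\end{equation}
Also by \eqref{eq:scaling}, $\|b\|$ and $\|z\|$ are positive constant multiples of $\tau^{1/(s-1)}$ and $\tau^{1/s}$, respectively. We may therefore fix $\tau$ so small that
\begin{equation}\label{eq:thin}
4N\|b\|\leq\|z\|\leq 1.
\end{equation}
Finally, fix a multiple $K$ of $N$ with
\begin{equation}\label{eq:K}
\sqrt{K}>45N\|b\|^{-2}.
\end{equation}
These choices depend only on $\G$ and $N$.

\subsection{Collapsing a central path}

The hypothesis of the next lemma says that the segment from $e$ to $a^K$ is stretched almost as much as any nearby step in the direction $a$.

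\begin{lemma}\label{lem:count}
Let $F\colon\G\to H$ be $1$-Lipschitz, and put
$$ u(g)=F(ga)-F(g),\qquad v=\frac{F(a^K)-F(e)}{K}.$$
Suppose that $|u(g)|\leq|v|+1/K$ whenever $\|g\|\leq 4K$. Then there is a path $(x,xz,\dots,xz^N)$ in $\overline{B}(e,2K)$ whose image under $F$ has diameter at most $\|z\|$.
\end{lemma}

\begin{proof}
We first show that $u$ is usually close to $v$. Let $h$ be $z^i$ with $0\leq i<K$, or $z^ib$ with $|i|<K$. By \eqref{eq:relations}, $ha^K$ equals $a^Kz^i$ or $a^Kz^{i+K}b$. Hence $d(h,e)$ and $d(ha^K,a^K)$ are both at most $(2K)^{1/s}+1\leq 3\sqrt K$, and so
$$ \sum_{k=0}^{K-1}u(ha^k)=F(ha^K)-F(h)=Kv+w,\qquad\text{where } |w|\leq 6\sqrt K.$$
Each $ha^k$ here satisfies $\|ha^k\|\leq 4K$, and $|v|\leq 1$. Expanding the square gives
\begin{equation}\label{eq:variance}
\begin{aligned}
\sum_{k=0}^{K-1}|u(ha^k)-v|^2&=\sum_{k=0}^{K-1}\left(|u(ha^k)|^2-|v|^2\right)-2\langle w,v\rangle\\
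&\leq 3+12\sqrt K\leq 15\sqrt K.
\end{aligned}
\end{equation}

Next we count. Call a pair $(k,j)\in\{0,\dots,K-1\}^2$ \textit{bad} if $|u-v|>\|b\|$ at one or both of the points
$$ a^kz^j=z^j\cdot a^k\qquad\text{and}\qquad a^kz^jb=z^{j-k}b\cdot a^k.$$
There are fewer than $3K$ sums \eqref{eq:variance}, and each bad pair accounts for its own term exceeding $\|b\|^2$ in one of them. By \eqref{eq:K}, the number of bad pairs is thus at most
$$ 45K^{3/2}\|b\|^{-2}<K^2/N.$$
Divide $\{0,\dots,K-1\}^2$ into $K^2/N$ blocks of the form $\{k\}\times\{j_0,\dots,j_0+N-1\}$. One of these blocks contains no bad pair.

Let $(k,j)$ lie in that block, and let $g=a^kz^j$. Since $gba=gazb$, we have
$$ F(gaz)-F(ga)=\big[u(gb)-u(g)\big]+\big[F(gaz)-F(gazb)\big]+\big[F(gb)-F(g)\big].$$
The first bracket has norm at most $2\|b\|$, because $(k,j)$ is not bad. The other two have norm at most $\|b\|$ each. By \eqref{eq:thin},
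$$ |F(a^{k+1}z^{j+1})-F(a^{k+1}z^j)|\leq 4\|b\|\leq\|z\|/N\quad\text{for } j_0\leq j<j_0+N.$$
So $x=a^{k+1}z^{j_0}$ gives the required path, which lies within $K+\sqrt K\leq 2K$ of $e$.
\end{proof}

\begin{theorem}\label{thm:main}
There is no Lipschitz light map from $\G$ to a Hilbert space. In particular, $\dim_L(\G)=\infty$.
\end{theorem}

\begin{proof}
Suppose that $f\colon\G\to H$ is Lipschitz light with constant $C\geq 1$. Take $N>C^{2s}$, and let $a,b,z,K$ be as in subsection \ref{subsec:commutator}. Set
$$ M=\sup_{g\in\G,\ t>0}\frac{|f(g\,\delta_t(a))-f(g)|}{Ct}\leq 1,$$
and choose $g_0$ and $t$ for which the quotient is at least $M-1/K$. With $\lambda=t/K$, the map
$$ F(y)=\frac{f(g_0\,\delta_\lambda(y))}{C\lambda}$$
is $1$-Lipschitz. Each $|u(g)|$ is one of the quotients defining $M$. Since $\delta_\lambda(a^K)=\delta_t(a)$, the number $|v|$ is the quotient that we chose. Hence $|u|\leq M\leq|v|+1/K$, and Lemma \ref{lem:count} applies.

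Let $P$ be the image of the resulting path under $y\mapsto g_0\,\delta_\lambda(y)$, and let $r=\lambda\|z\|$. Then $P$ is an $r$-path, hence a $Cr$-path, and $\diam f(P)\leq Cr$. By \eqref{eq:light}, $\diam(P)\leq C^2r$. But by \eqref{eq:relations}, the endpoints of $P$ are at distance $N^{1/s}r>C^2r$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:David}.

\section{Subsets and quasi-isometric non-embedding}\label{sec:subsets}

\subsection{Porosity}

Replacing the supremum $M$ by a pigeonhole over scales controls the location and size of the collapsed path.

\begin{proposition}\label{prop:local}
For each positive integer $N$ there is $\Lambda=\Lambda(\G,N)\geq 1$ with the following property. If $f\colon\G\to H$ is $1$-Lipschitz, then every ball $B(p,R)$ contains an $r$-path $P$, for some $r\geq R/\Lambda$, such that
$$ \diam(P)\geq N^{1/s}r\qquad\text{and}\qquad\diam f(P)\leq r.$$
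\end{proposition}

\begin{proof}
Let $a,b,z,K$ be as in subsection \ref{subsec:commutator}. For $m\geq 0$, put $t_m=K^{-m}R/8$ and
$$ B_m=\overline{B}\Big(p,\,4\sum_{i<m}t_i\Big)\subseteq B(p,R),\qquad M_m=\max_{g\in B_m}\frac{|f(g\,\delta_{t_m}(a))-f(g)|}{t_m}.$$
Here $B_0=\{p\}$, and the maxima exist because closed balls in $\G$ are compact. All the $M_m$ lie in $[0,1]$, so $M_{m+1}\leq M_m+1/K$ for some $m<K$.

Let $g_0\in B_m$ attain $M_m$, and set $\lambda=t_{m+1}$ and $F(y)=f(g_0\,\delta_\lambda(y))/\lambda$. The map $y\mapsto g_0\,\delta_\lambda(y)$ sends $\overline{B}(e,4K)$ into $B_{m+1}$. Therefore $|u|\leq M_{m+1}$ on $\overline{B}(e,4K)$, while $|v|=M_m$. Lemma \ref{lem:count} now gives a path whose image $P$ under this map lies in $B_{m+1}$ and has the stated properties with $r=\lambda\|z\|$. We may take $\Lambda=8K^K/\|z\|$.
\end{proof}

A set $E\subseteq\G$ is \textit{porous} if there is $c>0$ such that, for all $p\in E$ and $R>0$, the set $B(p,R)\setminus E$ contains a ball of radius $cR$. The next statement can also be deduced from Theorem \ref{thm:David} by the weak tangent methods of \cite{David}.

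\begin{theorem}\label{thm:porous}
If $E\subseteq\G$ and $\dim_L(E)<\infty$, then $E$ is porous.
\end{theorem}

\begin{proof}
Let $f\colon E\to\RR^n$ be Lipschitz light with constant $C\geq 1$, where we may assume $n\geq 1$. A real-valued Lipschitz function on a subset of a metric space extends to the whole space with the same constant \cite[Theorem 6.2]{He}. So $f$ extends to an $L$-Lipschitz map on $\G$, with $L=C\sqrt n$. Choose $N$ with $N^{1/s}>3CL+2$, and let $c=1/(2\Lambda(\G,N))$.

Given $p\in E$ and $R>0$, apply Proposition \ref{prop:local} to $f/L$ and $B(p,R/2)$. This yields an $r$-path $P$ with $r\geq cR$. The balls $B(y,cR)$ with $y\in P$ lie in $B(p,R)$, so it is enough to show that one of them misses $E$.

If none does, then moving each point of $P$ by less than $r$ produces a $3r$-path $P'$ in $E$ with
$$ \diam f(P')\leq 3Lr\qquad\text{and}\qquad\diam(P')\geq(N^{1/s}-2)r>3CLr.$$
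This contradicts \eqref{eq:light} at scale $3Lr$.
\end{proof}

\subsection{Two consequences}

\begin{corollary}[\cite{David}, Corollary 5.9]
Every measurable set $E\subseteq\G$ of positive Haar measure has infinite Lipschitz dimension.
\end{corollary}

\begin{proof}
The measure of a ball in $\G$ is a constant times a fixed power of its radius. Hence a porous set contains no point of density of itself. On the other hand, the Lebesgue differentiation theorem for doubling measures \cite[Theorem 1.8]{He} shows that almost every point of $E$ is a point of density. So $E$ is not porous, and Theorem \ref{thm:porous} applies.
\end{proof}

\begin{corollary}[\cite{David}, Corollary 5.10]
If $\G$ embeds quasi-isometrically in a metric space $Z$, then $\dim_L(Z)=\infty$.
\end{corollary}

\begin{proof}
Suppose that $\phi\colon\G\to Z$, $A\geq 1$ and $\epsilon>0$ satisfy
$$ A^{-1}d(x,y)-\epsilon\leq d(\phi(x),\phi(y))\leq A\,d(x,y)+\epsilon\quad\text{for all } x,y\in\G.$$
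Let $E$ be a maximal $2A\epsilon$-separated subset of $\G$. Then $\phi|_E$ is $2A$-bi-Lipschitz. By \eqref{eq:light}, its composition with a Lipschitz light map on $Z$ is Lipschitz light, so $\dim_L(E)\leq\dim_L(Z)$. Every ball of radius $2A\epsilon$ meets $E$, so $E$ is not porous. Theorem \ref{thm:porous} gives $\dim_L(E)=\infty$.
\end{proof}

\end{document}
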